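\documentclass[a4paper, 10pt, reqno]{article}
\usepackage{amsfonts, amssymb, amsmath, eucal, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\dt}{\partial_t}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

\title{Flows on Differentiable Stacks\\ and the Stack of Integral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Hepworth's theorem that a compactly supported vector field on a proper differentiable stack has a flow, and that flows are representable and unique up to a unique $2$-cell. We show that evaluation at time zero is an equivalence from the stack of integral curves to the original stack. The flow is its inverse. The proof comes down to one ordinary differential equation on a fibre product, and needs no multiplicative vector fields, averaging or partitions of unity.
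\end{abstract}

\section{Introduction}

This paper reproves the main theorem of \cite{Hepworth}, on the existence and uniqueness of flows on differentiable stacks. To state it, write $\pi\colon T\X\to\X$ for the tangent stack of $\X$ and $\dt$ for the unit vector field in the time direction.

\begin{definition*}
A \emph{vector field} on $\X$ is a morphism $X\colon\X\to T\X$ with a $2$-morphism $a_X\colon\pi X\Rightarrow\Id_\X$. A \emph{flow} of $X$ is a morphism $\Phi\colon\X\times\R\to\X$ with $2$-morphisms
\[\tau_\Phi\colon X\,\Phi\Rightarrow T\Phi\,\dt,\qquad
e_\Phi\colon\Phi|\X\times\{0\}\Rightarrow\Id_\X\]
such that $\tau_\Phi$ projects to the identity $2$-morphism of $\Phi$.
\end{definition*}

\begin{theorem*}[Hepworth]
On a proper differentiable stack, every compactly supported vector field has a flow. For any vector field on such a stack, every flow is representable, and between two flows $\Phi$ and $\Psi$ there is exactly one $2$-morphism compatible with $\tau_\Phi$, $\tau_\Psi$, $e_\Phi$ and $e_\Psi$.
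\end{theorem*}

The integral curves of $X$ defined for all time form a stack $\C_\R$, and a flow is a section of the morphism $\ev_0\colon\C_\R\to\X$ that sends a curve to its initial point. We will prove that $\ev_0$ is fully faithful, and that it is an equivalence when $X$ has compact support. The whole theorem follows formally.

The only complete proof that we know of is the one in \cite{Hepworth}, which extends the orbifold case treated in \cite{Morse}. It lifts $X$ to the objects and arrows of a presenting Lie groupoid, integrates these lifts to a groupoid morphism, and returns to stacks through a dictionary lemma. Uniqueness of the $2$-morphism, its existence, and representability each have their own continuation argument. Later work supplies some of these steps in other forms. Berwick-Evans and Lerman \cite{BEL} show that vector fields on any differentiable stack come from multiplicative vector fields on a presenting groupoid, and Crainic, Mestre and Struchiner \cite[Lemma~4.4]{CMS} describe the flows of multiplicative vector fields on proper groupoids. We will not need these results, for the following reasons.
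\begin{itemize}
\item We choose the atlas $U\to\X$ after the vector field. Local lifts of $X$ then suffice. They are never patched together, and never extended to the arrows of the groupoid.
\item We compare an arbitrary family of integral curves with one coming from $U$. A $2$-morphism between the two is a map into a manifold, and it is integral exactly when it solves a differential equation there. This one equation gives a local normal form for integral curves, together with the existence and uniqueness of $2$-morphisms.
\item We never have to construct a morphism out of $\X\times\R$ by hand. Once $\ev_0$ is fully faithful, its invertibility can be checked on manifolds. Representability comes from translating curves in time.
\end{itemize}

Several ideas are retained from \cite{Hepworth}: inducing a vector field on a fibre product (Lemma~3.10 there), using properness to prolong integral curves (Lemma~4.10), and treating the support and its complement separately before gluing in time (Theorem~4.8). Regarding a solution as a morphism between objects with vector fields is also a familiar idea; see for example \cite{CCL}. We take only definitions from \cite{Hepworth}, and prove what we need about them.

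The paper is organized as follows. In \S\ref{TangentSection} we recall tangent stacks and compute one fibre product. In \S\ref{FieldSection} we choose the atlas and derive the differential equation. In \S\ref{FlowSection} we define the stack of integral curves, and state and prove the theorems. An appendix lists the standard facts about stacks that we use.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Tangent Stacks}\label{TangentSection}

Manifolds are Hausdorff and second countable, and stacks are stacks in groupoids on the site of manifolds with open covers. Juxtaposition denotes composition of morphisms and whiskering, while $\circ$ denotes vertical composition of $2$-morphisms. Coherence isomorphisms of pseudofunctors are suppressed.

For a stack $\W$, let $T^\ast\W$ be the stack $M\mapsto\W(TM)$. The \emph{tangent stack functor} $T$ is defined in \cite[\S2]{Hepworth} as the left adjoint of $T^\ast$. On manifolds it is the usual tangent functor, by the Yoneda lemma, and the bundle projections induce a pseudonatural transformation $\pi\colon T\Rightarrow\Id$.

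\begin{definition}
A \emph{lift} of $f\colon\Y\to\X$ is a morphism $v\colon\Y\to T\X$ with a $2$-morphism $a\colon\pi v\Rightarrow f$. If $(v,a)$ and $(w,b)$ are lifts of $f$ and $g$, we say that $\mu\colon v\Rightarrow w$ \emph{lies over} the $2$-morphism $b\circ\pi\mu\circ a^{-1}\colon f\Rightarrow g$.
\end{definition}

This relation respects composites, inverses and precomposition. For any $z\colon N\to T\Y$, naturality of $\pi$ makes $Tf\,z$ a lift of $f\pi z$, and for any $\lambda\colon f\Rightarrow g$ it says that $T\lambda\,z$ lies over $\lambda\pi z$.

Let $u\colon U\to\X$ be an atlas and let $f\colon M\to\X$ be a morphism from a manifold. The manifold $P=M\times_\X U$ comes with
\[p\colon P\to M,\qquad q\colon P\to U,\qquad\omega\colon fp\Rightarrow uq,\]
and we identify a map $\ell\colon N\to P$ with the triple $(p\ell,q\ell,\omega\ell)$. The next lemma describes maps into $TP$ in the same way. It is a version of \cite[Theorems~2.8 and~2.9]{Hepworth}, and the adjunction argument comes from there.

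\begin{lemma}\label{TangentLemma}
The morphism $Tu\colon TU\to T\X$ is an atlas. The assignment $z\mapsto(Tp\,z,Tq\,z,T\omega\,z)$ is a bijection from maps $z\colon N\to TP$ to triples
\[(z_1\colon N\to TM,\quad z_2\colon N\to TU,\quad\mu\colon Tf\,z_1\Rightarrow Tu\,z_2).\]
Moreover $\pi z=(\pi z_1,\pi z_2,\lambda)$, where $\mu$ lies over $\lambda$.
\end{lemma}
\begin{proof}
Let $\Gamma=U\times_\X U$. Tangent bundles preserve fibre products along submersions, so $T\Gamma\rightrightarrows TU$ is a Lie groupoid and for every stack $\W$ we have
\[\Mor(T\X,\W)\simeq\Mor(\X,T^\ast\W)\simeq\Desc(\Gamma,T^\ast\W)=\Desc(T\Gamma,\W).\]
By naturality of the adjunction, the composite is restriction along $Tu$. Hence $Tu$ is an atlas and $TU\times_{T\X}TU=T\Gamma$, by (A3).

The second claim says that $TP\to TM\times_{T\X}TU$ is an equivalence. This is local on $M$, so we may take $f=ug$. Then $P=M\times_U\Gamma$, and
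\[TP=TM\times_{TU}T\Gamma=TM\times_{T\X}TU.\]
The last claim holds because $T\omega\,z$ lies over $\omega\pi z$.
\end{proof}

\section{Vector Fields}\label{FieldSection}

After fixing terminology in \S\ref{FieldDefinitions}, we lift a vector field to a suitable atlas in \S\ref{AtlasSubsection}. In \S\ref{EquationSubsection} we make the one calculation with $2$-morphisms on which the proof depends. Properness plays no part in this section.

\subsection{Vector fields and solutions.}\label{FieldDefinitions}

A vector field $X$ on $\X$ is a lift of $\Id_\X$. Thus $Xf$ is a lift of $f$ for every morphism $f$ into $\X$, and $X\lambda$ lies over $\lambda$ for every $2$-morphism $\lambda$. An \emph{equivalence} of vector fields is a $2$-morphism lying over the identity.

Let $\Y$ be a stack and let $I\subset\R$ be an open interval. The zero vector field on $\Y$ is assembled from the zero vector fields of all manifolds over $\Y$, and $\dt$ is its product with the unit vector field of $I$. So for each $y\colon S\to\Y$ with $S$ a manifold there are identifications of lifts
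\begin{equation}\label{ZeroEquation}
0_\Y\,y=Ty\,0_S,\qquad\dt\,(y\times\Id_I)=T(y\times\Id_I)\,\dt,
\end{equation}
natural in $y$. The \emph{support} of $X$ is a subset of the underlying space $\bar\X$, namely the complement of the open substacks on which $X$ is equivalent to zero.

\begin{definition}\label{SolutionDefinition}
Let $\sigma$ be a vector field on $\Y$. A \emph{solution} of $X$ on $(\Y,\sigma)$ is a morphism $f\colon\Y\to\X$ with a $2$-morphism $\tau_f\colon Xf\Rightarrow Tf\,\sigma$ lying over the identity of $f$. A \emph{morphism of solutions} is a $2$-morphism $\Lambda\colon f\Rightarrow g$ such that
\[(T\Lambda\,\sigma)\circ\tau_f=\tau_g\circ X\Lambda.\]
\end{definition}

A map of manifolds $h\colon M'\to M$ \emph{intertwines} vector fields $\sigma'$ and $\sigma$ if $Th\,\sigma'=\sigma h$. In that case a solution $(f,\tau_f)$ on $(M,\sigma)$ pulls back to a solution $(fh,\tau_fh)$ on $(M',\sigma')$. Solutions and their morphisms glue over open covers of $M$, because $\X$ and $T\X$ are stacks and both conditions in Definition~\ref{SolutionDefinition} are equations between $2$-morphisms.

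\subsection{Vector fields and atlases.}\label{AtlasSubsection}

\begin{lemma}\label{AtlasLemma}
Let $X$ be a vector field on a differentiable stack $\X$. There are an atlas $u\colon U\to\X$, a vector field $\xi$ on $U$, and a $2$-morphism $\tau_u$ making $u$ a solution on $(U,\xi)$.
\end{lemma}
\begin{proof}
Start with any atlas $u\colon U\to\X$, and let $p,q\colon\Gamma\to U$ be the projections of $\Gamma=U\times_\X U$. Since $Tu$ is an atlas, each point of $U$ has an open neighbourhood $V$ with a map $v\colon V\to TU$ and a $2$-morphism $\mu\colon Xu|V\Rightarrow Tu\,v$. This $\mu$ lies over some $\lambda\colon u|V\Rightarrow u\pi v$, and so we have a map
\[\gamma=(\mathrm{incl},\pi v,\lambda)\colon V\to\Gamma.\]
As $q$ is a submersion, $Tq\colon\gamma^\ast T\Gamma\to(\pi v)^\ast TU$ is a surjection of vector bundles. After shrinking $V$ we can therefore find $w\colon V\to T\Gamma$ with $\pi w=\gamma$ and $Tq\,w=v$. By Lemma~\ref{TangentLemma}, $w$ is a triple $(\xi,v,\nu)$ in which $\xi$ is a vector field on $V$ and $\nu\colon Tu\,\xi\Rightarrow Tu\,v$ lies over $\lambda$. Then $\nu^{-1}\circ\mu$ lies over the identity, and makes $u|V$ a solution on $(V,\xi)$. Now replace $U$ by the disjoint union of countably many such $V$ covering it.
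\end{proof}

From now on we fix $u$, $\xi$ and $\tau_u$ as in this lemma.

\subsection{The differential equation.}\label{EquationSubsection}

\begin{lemma}\label{EquationLemma}
Let $f$ be a solution on a manifold $(M,\sigma)$. Then $P=M\times_\X U$ carries a vector field $Z$ with the following properties.
\begin{enumerate}
\item The map $(p,q)\colon P\to M\times U$ intertwines $Z$ and $\sigma\times\xi$.
\item Let $c\colon M\to U$ intertwine $\sigma$ and $\xi$, so that $uc$ is a solution. A $2$-morphism $\Lambda\colon f\Rightarrow uc$ is a morphism of solutions if and only if the map $\ell=(\Id_M,c,\Lambda)\colon M\to P$ intertwines $\sigma$ and $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using Lemma~\ref{TangentLemma}, define $Z\colon P\to TP$ by
\[Z=\bigl(\sigma p,\ \xi q,\ \tau_uq\circ X\omega\circ(\tau_fp)^{-1}\bigr).\]
The third entry lies over $\omega$, so $\pi Z=(p,q,\omega)=\Id_P$. Thus $Z$ is a vector field, and it has the first property. For the second we have
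\begin{align*}
Z\ell&=\bigl(\sigma,\ \xi c,\ \tau_uc\circ X\Lambda\circ\tau_f^{-1}\bigr),\\
T\ell\,\sigma&=\bigl(\sigma,\ Tc\,\sigma,\ T\Lambda\,\sigma\bigr).
\end{align*}
The first two entries agree. The third entries agree exactly when $\Lambda$ is a morphism of solutions.
\end{proof}

\section{Integrals and Flows}\label{FlowSection}

We define the stack of integral curves in \S\ref{Definitions}. The theorems are stated in \S\ref{Statements} and proved in \S\ref{Proofs}.

\subsection{Definitions.}\label{Definitions}

\begin{definition}
An \emph{integral morphism} of $X$ is a solution $\Phi$ on $(\Y\times I,\dt)$, and an \emph{integral $2$-morphism} is a morphism of such solutions. We write $\Phi_t$ for the restriction to $\Y\times\{t\}$. A \emph{flow} is an integral morphism $\Phi\colon\X\times\R\to\X$ together with $e_\Phi\colon\Phi_0\Rightarrow\Id_\X$.
\end{definition}

These are Definitions 4.1--4.3 of \cite{Hepworth}. Our $\tau_\Phi$ is called $t_\Phi$ there, and the pasting condition imposed on it says that it lies over the identity.

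\begin{definition}
For a manifold $S$, let $\C_I(S)$ be the groupoid of integral morphisms $S\times I\to\X$ and integral $2$-morphisms. Since solutions pull back and glue, $\C_I$ is a stack, the \emph{stack of integral curves}. For $t\in I$ we define $\ev_t\colon\C_I\to\X$ by $\Phi\mapsto\Phi_t$.
\end{definition}

\begin{lemma}\label{FamilyLemma}
For any stack $\Y$, the groupoid of integral morphisms $\Y\times I\to\X$ is equivalent to $\Mor(\Y,\C_I)$. Restriction to time $t$ corresponds to composition with $\ev_t$.
\end{lemma}
\begin{proof}
By (A2), morphisms and $2$-morphisms defined on $\Y\times I$ are compatible families of such defined on $S\times I$, one for each $y\colon S\to\Y$. So $\Phi$ is a compatible family $\Phi^y\colon S\times I\to\X$. By \eqref{ZeroEquation}, $\tau_\Phi$ is a family of $2$-morphisms $X\Phi^y\Rightarrow T\Phi^y\,\dt$, whose compatibility says that the transition $2$-morphisms of the family $\Phi^y$ are integral. The two equations of Definition~\ref{SolutionDefinition} hold on $\Y\times I$ if and only if they hold on every $S\times I$.
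\end{proof}

\subsection{Existence and uniqueness theorems.}\label{Statements}

\begin{theorem}[Evaluation]\label{EvaluationTheorem}
Let $\X$ be a proper differentiable stack with a vector field $X$.
\begin{enumerate}
\item For every open interval $I$ and $t_0\in I$, the morphism $\ev_{t_0}\colon\C_I\to\X$ is fully faithful.
\item If the support of $X$ is compact, then $\ev_0\colon\C_\R\to\X$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Flows, \cite[Theorem~4.8]{Hepworth}}]\label{FlowTheorem}
Let $\X$ be a proper differentiable stack with a vector field $X$.
\begin{enumerate}
\item For any flows $\Phi$ and $\Psi$ of $X$, exactly one integral $2$-morphism $\Phi\Rightarrow\Psi$ restricts to $e_\Psi^{-1}\circ e_\Phi$ at time zero.
\item For any flow $\Phi$, the morphism $(\Phi,\pr_\R)\colon\X\times\R\to\X\times\R$ is an equivalence. In particular $\Phi$ is representable.
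\item If the support of $X$ is compact, then $X$ has a flow.
\end{enumerate}
\end{theorem}

\subsection{Proofs.}\label{Proofs}

Let $\psi_t$ denote the local flow of $\xi$ on $U$. The following lemma is the only place where properness enters.

\begin{lemma}\label{ExtensionLemma}
Let $\X$ be proper and let $S$ be a manifold. Suppose that $\Phi\colon S\times I\to\X$ is integral and that $c\colon S\times I\to U$ intertwines $\dt$ and $\xi$. For any $t_0\in I$, every $\lambda\colon\Phi_{t_0}\Rightarrow uc_{t_0}$ extends to a unique integral $2$-morphism $\Phi\Rightarrow uc$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{EquationLemma} with $M=S\times I$ and $f=\Phi$, and view $\lambda$ as a map $\ell_0\colon S\to P$. Integral extensions of $\lambda$ correspond to smooth maps $\ell\colon S\times I\to P$ for which
\[\frac{\partial\ell}{\partial t}=Z\ell,\qquad\ell(y,t_0)=\ell_0(y),\qquad(p,q)\,\ell=(\Id,c).\]
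The first two equations determine $\ell$, as a smooth map given by the flow of $Z$, wherever that flow is defined. The third then holds automatically, since both sides are integral curves of $\dt\times\xi$ that agree at time $t_0$. Now $(p,q)$ is proper by (A4). So while $t$ stays in a compact subinterval of $I$, the curve $\ell(y,-)$ stays in a compact subset of $P$. It is therefore defined on all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EvaluationTheorem}, part 1]
Fix $\Phi,\Psi\in\C_I(S)$. A \emph{box} is a product $V\times J$ of an open subset of $S$ and an open subinterval of $I$. Call it \emph{good} if, for every box $V'\times J'$ inside it and every $t\in J'$, each $2$-morphism $\Phi_t|V'\Rightarrow\Psi_t|V'$ extends uniquely to an integral $2$-morphism over $V'\times J'$.

Every point $(y,t_1)$ lies in a good box. Indeed, on a neighbourhood $V$ of $y$ we have $\Psi_{t_1}\cong ug$ for some $g\colon V\to U$. After shrinking $V$, the map $c(y',t)=\psi_{t-t_1}(g(y'))$ is defined on a box $V\times J$ containing $(y,t_1)$. Lemma~\ref{ExtensionLemma} applied to $\Psi$ gives an integral isomorphism $\Psi\cong uc$ on this box. The same lemma applied to $\Phi$ then shows that the box is good.

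If two good boxes $V\times J_1$ and $V\times J_2$ overlap, their union is good. For a box in the union that lies in neither of them is covered by its intersections with the two, and these are overlapping good boxes. Extend the given $2$-morphism over one of them, restrict to a time in the overlap, and extend from there over the other. Both steps are forced, and the two extensions agree on the overlap because it is good.

By compactness, each segment from $(y,t_0)$ to $(y,t)$ is covered by finitely many good boxes meeting it. Shrinking them to a common $V$ and taking their union, we find that $S\times I$ is covered by good boxes $V\times J$ with $t_0\in J$. A $2$-morphism $\Phi_{t_0}\Rightarrow\Psi_{t_0}$ extends uniquely over each of these. The intersection of two of them is another such box, so the extensions glue to a unique extension over $S\times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EvaluationTheorem}, part 2]
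The map $U\to\bar\X$ is open and surjective, so there is an open $U_0\subset U$ with compact closure whose image contains the support of $X$. Choose $\epsilon>0$ such that $\psi_t$ is defined on $U_0$ for $|t|<\epsilon$.

We claim that $\ev_{t_0}\colon\C_J\to\X$ is an equivalence whenever $J$ has length at most $\epsilon$ and $t_0\in J$. By part 1 and (A1), it is enough to show that every $f\colon S\to\X$ is locally in the essential image. Locally on $S$, one of the following holds.
\begin{itemize}
\item We have $f\cong ug$ with $g\colon S\to U_0$. Then take the integral morphism $uc$, where $c(y,t)=\psi_{t-t_0}(g(y))$.
\item The morphism $f$ factors through an open substack on which $X$ is equivalent to zero. Then take $F=f\,\pr_S\colon S\times J\to\X$, which is integral by way of
\[XF\cong 0_\X F=Tf\,0_S\,\pr_S=TF\,\dt.\]
\end{itemize}
This proves the claim.

Now cover $\R$ by the intervals $J_n=((n-1)\epsilon/2,(n+1)\epsilon/2)$, $n\in\mathbb{Z}$. Given $f\colon S\to\X$, the claim provides $\Phi^0\in\C_{J_0}(S)$ with $\Phi^0_0\cong f$. Working outwards from $n=0$ in both directions, it provides $\Phi^n\in\C_{J_n}(S)$ such that $\Phi^n$ and $\Phi^{n+1}$ are isomorphic at some time in $J_n\cap J_{n+1}$. By part 1 they are isomorphic as integral morphisms on all of $S\times(J_n\cap J_{n+1})$. No three of the intervals meet, so the $\Phi^n$ glue to $\Phi\in\C_\R(S)$ with $\Phi_0\cong f$. Thus $\ev_0$ is essentially surjective as well as fully faithful.
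\end{proof}

\begin{proof}[Proof of Theorem~\ref{FlowTheorem}]
By Lemma~\ref{FamilyLemma}, a flow $\Phi$ amounts to a morphism $\varphi\colon\X\to\C_\R$ with a $2$-morphism $e_\Phi\colon\ev_0\,\varphi\Rightarrow\Id_\X$. Part 1 holds because $\ev_0$ is fully faithful. For part 3, take $\varphi$ to be a quasi-inverse of $\ev_0$.

For part 2, suppose that a flow exists. Then $\ev_0$ is fully faithful and has a section, so $\ev_0$ and $\varphi$ are both equivalences. For a smooth function $r\colon S\to\R$, the diffeomorphism $h_r(y,t)=(y,t+r(y))$ of $S\times\R$ preserves $\dt$. Hence $(\Theta,r)\mapsto(\Theta h_r,r)$ defines a morphism $A\colon\C_\R\times\R\to\C_\R\times\R$, with an inverse defined by $h_{-r}$. Therefore
\[(\Phi,\pr_\R)\cong(\ev_0\times\Id_\R)\,A\,(\varphi\times\Id_\R)\]
is an equivalence. It identifies $\Phi$ with the projection $\X\times\R\to\X$, whose pullback along an atlas $U\to\X$ is the manifold $U\times\R$.
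\end{proof}

\appendix

\section{Atlases and proper stacks}

We have used the following general facts, none of which involves vector fields. See \cite{BX} and \cite{Heinloth} for differentiable stacks, and \cite[\S2]{Morse} for underlying spaces.

\begin{enumerate}
\item[(A1)] A fully faithful morphism of stacks is an equivalence if every object of the target is locally in its essential image.

\item[(A2)] For stacks $\Y,\W$ and a manifold $I$, there is a natural equivalence $\Mor(\Y\times I,\W)\simeq\Mor(\Y,\W^I)$, where $\W^I(S)=\W(S\times I)$.

\item[(A3)] An \emph{atlas} is a morphism $u\colon U\to\X$ from a manifold such that, for every $f\colon M\to\X$ from a manifold, $M\times_\X U$ is a manifold and its projection to $M$ is a surjective submersion. In particular $f$ is locally isomorphic to $ug$ for some $g$. A stack is \emph{differentiable} if it has an atlas. In that case $\Gamma=U\times_\X U\rightrightarrows U$ is a Lie groupoid, the underlying space $\bar\X$ is its orbit space, and $U\to\bar\X$ is open. Restriction along $u$ gives $\Mor(\X,\W)\simeq\Desc(\Gamma,\W)$, the groupoid of morphisms $U\to\W$ equipped with an isomorphism between their two pullbacks to $\Gamma$ that satisfies the cocycle condition. Conversely, every Lie groupoid arises from an atlas of its stack of torsors, which is therefore characterized by this universal property.

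\item[(A4)] A differentiable stack is \emph{proper} if its diagonal is proper, or equivalently if $\Gamma\to U\times U$ is a proper map for one, and then every, atlas. In this case $M\times_\X U\to M\times U$ is proper for every $f\colon M\to\X$. Indeed, properness is local on the base, and where $f\cong ug$ this map is the base change of $\Gamma\to U\times U$ along $g\times\Id_U$.
\end{enumerate}

\begin{thebibliography}{CMS20}

\bibitem[BX11]{BX}
K.~Behrend and P.~Xu.
\newblock Differentiable stacks and gerbes.
\newblock \emph{J. Symplectic Geom.} 9 (2011), 285--341.

\bibitem[BL20]{BEL}
D.~Berwick-Evans and E.~Lerman.
\newblock Lie 2-algebras of vector fields.
\newblock \emph{Pacific J. Math.} 309 (2020); arXiv:1609.03944.

\bibitem[CCL19]{CCL}
J.~R.~B. Cockett, G.~S.~H. Cruttwell and J.-S.~P. Lemay.
\newblock Differential equations in a tangent category I: Complete vector fields, flows, and exponentials.
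\newblock arXiv:1911.12120.

\bibitem[CMS15]{CMS}
M.~Crainic, J.~N. Mestre and I.~Struchiner.
\newblock Deformations of Lie groupoids.
\newblock arXiv:1510.02530.

\bibitem[Hei05]{Heinloth}
J.~Heinloth.
\newblock Notes on differentiable stacks.
\newblock In \emph{Mathematisches Institut, Georg-August-Universit\"at G\"ottingen: Seminars Winter Term 2004/2005}, 1--32.

\bibitem[Hep07]{Morse}
R.~Hepworth.
\newblock Morse inequalities for orbifold cohomology.
\newblock arXiv:0712.2432.

\bibitem[Hep09]{Hepworth}
R.~Hepworth.
\newblock Vector fields and flows on differentiable stacks.
\newblock \emph{Theory Appl. Categ.} 22 (2009), 542--587.
\newblock Statement numbers refer to arXiv:0810.0979.

\end{thebibliography}

\end{document}
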